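\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand\A{\mathfrak{A}}
\newcommand\I{\mathfrak{I}}
\newcommand\LA{\mathbf{L}_{\A}}
\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\cH{\mathcal{H}}
\newcommand\cW{\mathcal{W}}
\newcommand\Nat{\mathrm{Nat}}
\newcommand\Bad{\mathrm{Bad}}
\newcommand\dom{\mathop{\mathrm{dom}}}
\newcommand\cl{\mathop{\mathrm{cl}}}

\title{The Axiomatizable Real-Valued First-Order Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A real-valued first-order logic is given by finitely many truth functions on $[0,1]$, among them minimum, maximum and an implication, with the quantifiers read as infimum and supremum. The axiomatizable logics are determined for arbitrary semialgebraic truth functions of any arity. It is shown that such a logic is axiomatizable iff its consequence relation is compact, iff its algebra of truth values is $\aleph_0$-categorical, iff after a change of scale it is a fragment of Gödel logic with involutive negation and one rational shift. All the other logics are $\Pi^0_2$-hard, and they are $\Pi^1_1$-complete when the projection~$\triangle$ is present.
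\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

To define a first-order logic with real truth values, one picks a few truth functions on $[0,1]$ and interprets the quantifiers by infimum and supremum. Whether the logic has a complete proof system depends drastically on the functions picked. Gödel logic, whose conditional $x\to y$ is $1$ for $x\le y$ and $y$ otherwise, has one. {\L}ukasiewicz logic, whose conditional is $\min(1,1-x+y)$, has none, and neither has product logic. Some connectives, such as the involution $1-x$, can be added to Gödel logic without harm, while others destroy axiomatizability. These facts have been established one logic, or one family of logics, at a time.

Baaz, Preining and Zach \cite{BPZ07} kept the Gödel connectives fixed and found the sets of truth values for which the logic is axiomatizable. They contrast the \emph{relative} comparison of truth values in Gödel logic with the \emph{metric} comparison in {\L}ukasiewicz logic, and they close by asking for a similar classification in the presence of further connectives.

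We keep the truth values $[0,1]$ fixed, let the connectives vary, and prove that this contrast is the exact boundary of axiomatizability. The connectives may be any semialgebraic functions, that is, functions whose graphs are defined by polynomial inequalities with rational coefficients. This class contains all the standard connectives of fuzzy logic. We require only that minimum, maximum and some monotone implication be present. We assume no continuity, no algebraic laws and no deduction theorem.

\subsection{History of the problem}

The axiomatizability of predicate calculi over infinite ordered sets of truth values was studied by Mostowski \cite{Mos61}. Scarpellini \cite{Sca62} proved that {\L}ukasiewicz logic is not r.e., and Ragaz \cite{Rag81} that it is $\Pi^0_2$-complete. Product logic is not r.e.\ \cite{Haj98}, and not even arithmetical \cite{Mon01}. The closest predecessor of our theorem is Montagna's result \cite{Mon05} that the minimum is the only continuous $t$-norm with an axiomatizable logic. It rests on the decomposition of continuous $t$-norms into {\L}ukasiewicz, product and Gödel components, which has no counterpart for general truth functions. See \cite{HMN11} for a survey.

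On the positive side, Gödel logic on $[0,1]$ was axiomatized by Horn \cite{Hor69} and by Takeuti and Titani \cite{TT84}. It remains axiomatizable with $\triangle$ and with an involutive negation (see \cite{BPZ07}), and nilpotent minimum logic is axiomatizable as well \cite{EG01}. The analysis of \cite{BPZ07} was carried over to Gödel logics with~$\triangle$ in \cite{BP19}, and in part to nilpotent minimum chains in \cite{Bia13}. Baaz and Fasching \cite{BF14} showed that an operator adding a variable real number to truth values makes Gödel logic $\Pi^0_2$-hard. Connectives computed by comparisons have been studied as projective \cite{BF99} and order-based \cite{CMRR17} connectives.

\subsection{Overview of the results}

Let $\A$ be an algebra of semialgebraic truth functions as above. Our main result (Theorem~\ref{thm:main}) is that the following are equivalent:
\begin{enumerate}
\item the first-order logic of $\A$ is axiomatizable, i.e., r.e.;
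\item its consequence relation is compact;
\item $\A$ is $\aleph_0$-categorical;
\item after a change of scale, the connectives of $\A$ are defined by Boolean combinations of inequalities $\pm u\pm v\le q$ with $q$ rational.
\end{enumerate}
In all other cases the logic is $\Pi^0_2$-hard. It follows that every axiomatizable logic is a fragment of Gödel logic extended by $1-x$ and one shift $\min(1,x+1/m)$ (Corollary~\ref{cor:max}).

That (4) implies the other statements is shown by standard methods (Section~\ref{sec:comparative}). The converse is the substance of the paper. The difficulty is that a logic violating (4) need not have any arithmetical operation on its truth values with which to imitate Scarpellini's argument. We show instead that if the logic is axiomatizable or compact, then a non-archimedean copy of $\A$ can almost be embedded in $\A$ (Section~\ref{sec:nonstandard}). This forces all connectives to be built from finitely many one-variable functions (Section~\ref{sec:curves}), and forces these functions to have finite orbits (Section~\ref{sec:orbits}). Section~\ref{sec:classification} draws the conclusions.

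Some ideas come from elsewhere. Extracting a nonstandard model from axiomatizability is familiar from Lindström's theorems \cite{Lin69}. Section~\ref{sec:curves} is guided by the notion of a trivial o-minimal structure \cite{PS98}, and the normal form (4) resembles the description of $\aleph_0$-categorical o-minimal structures in \cite{PS86}. Lemma~\ref{lem:sacksteder} is a case of Sacksteder's theorem \cite{Sac65}, and we include its proof by Schwartz's distortion argument \cite{Sch63}.

\section{Preliminaries}

\subsection{Syntax and semantics}

Let $k$ be the field of real algebraic numbers. \emph{Semialgebraic} means definable without parameters in the ordered field~$\R$. When real parameters are allowed we say \emph{$\R$-semialgebraic}.

\begin{definition}
A \emph{truth value algebra} $\A$ consists of an algebraic number $t\in(0,1]$ and finitely many semialgebraic functions $[0,1]^n\to[0,1]$, its \emph{connectives}. They include $\land=\min$, $\lor=\max$, and a binary function $\to$ such that
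\begin{enumerate}
\item $x\to y$ is non-increasing in $x$ and non-decreasing in $y$;
\item $x\to y\ge t$ iff $x\le y$.
\end{enumerate}
The values $\ge t$ are \emph{designated}.
\end{definition}

Usually $t=1$. Every semialgebraic left-continuous $t$-norm yields such an algebra together with its residuum. So does every semialgebraic residuated uninorm, with $t$ its unit.

Formulas are built with the connectives and $\forall$, $\exists$ in a countable language without identity, which has infinitely many predicate and function symbols of each arity. An \emph{interpretation} $\I$ has a nonempty universe~$U$, and assigns functions $U^n\to[0,1]$ to the predicate symbols and functions $U^n\to U$ to the function symbols. The value $\I(A)$ is computed with $\inf$ for $\forall$ and $\sup$ for~$\exists$. We write $A\leftrightarrow B$ for $(A\to B)\land(B\to A)$.

For sentences, $\Gamma\models A$ means that $A$ is designated in every interpretation in which all members of $\Gamma$ are. The \emph{logic} of $\A$ is the set $\LA=\{A:\emptyset\models A\}$ of \emph{valid} sentences. The relation $\models$ is \emph{compact} if $\Gamma\models A$ implies $\Gamma_0\models A$ for some finite $\Gamma_0\subseteq\Gamma$.

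We call $\A$ \emph{$\aleph_0$-categorical} if the classical first-order theory of $[0,1]$ with the connectives as operations has only one countable model up to isomorphism. A \emph{change of scale} is an increasing homeomorphism of $[0,1]$. Transporting the connectives and $t$ along it does not change the logic.

\begin{definition}
$\A$ is \emph{comparative} if, after a change of scale, the graph of each connective is a Boolean combination of inequalities $\pm u\pm v\le q$. Here $q$ is rational, and $u$, $v$ are among the arguments and the value of the connective, possibly the same.
\end{definition}

\subsection{Curves and words}

We use the basic theory of semialgebraic and o-minimal sets \cite{BCR98,vdD98}: Tarski's decidability and transfer theorems, decomposition into analytic cells, and dimension. In particular, $\cl Y\setminus Y$ has smaller dimension than a nonempty set~$Y$. Also, a bounded semialgebraic function $\varphi$ has a one-sided limit $b$ at each algebraic point~$a$, and either it is constant on that side near $a$, or $|\varphi(a\pm s)-b|$ is asymptotic to a positive multiple of a positive rational power of~$s$. A semialgebraic set $Y$ has a version $Y(K)$ over each real closed field~$K$. We keep the same name for semialgebraic functions over~$K$.

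\begin{definition}
A \emph{curve} is a semialgebraic analytic bijection between open subintervals of $(0,1)$ whose derivative never vanishes. A \emph{system} $\cH$ is a finite set of curves closed under inverses, together with a finite set of algebraic \emph{constants} in $[0,1]$ containing $0$, $1$ and the endpoints of the domains of the curves. A \emph{word} is a composition of curves of $\cH$, the empty word being the identity. An \emph{atom} is a formula $x_j\bowtie w(x_i)$ or $x_i\bowtie r$, where ${\bowtie}\in\{<,=,>\}$, $w$ is a word and $r\in\R$. An atom of the first kind is false when $x_i\notin\dom w$.
\end{definition}

The domain of a word is an open interval, possibly empty. Let $\R_\cH$ be the structure consisting of $(\R,<)$, the graphs of the curves, and names for all algebraic numbers.

\begin{lemma}\label{lem:qe}
Every set definable in $\R_\cH$ is a Boolean combination of atoms, with algebraic numbers $r$ if no parameters are used. The structure $\R_\cH$ is o-minimal.
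\end{lemma}

\begin{proof}
An atom in one variable defines a finite union of points and intervals. Since words are monotone and invertible, an atom in $y$ and $x_i$ is a Boolean combination of bounds $y\bowtie w(x_i)$ and one-variable atoms. A quantifier $\exists y$ is thus eliminated as for dense orders, by comparing the bounds on $y$. These comparisons are again Boolean combinations of atoms.
\end{proof}

\subsection{Conditions}

We need to express classical statements about truth values. A \emph{condition} is a sentence built with $\land,\lor,\forall,\exists$ from classical literals and from \emph{inequalities} $A<B$ between many-valued formulas. It is evaluated in a \emph{pair}, consisting of a classical structure and an interpretation $\I$ with the same universe and the same functions. The inequality $A<B$ holds if $\I(A)<\I(B)$. A condition holds \emph{with a margin} if, for some $\mu<t$, it holds when each $A<B$ is read as $\I(B\to A)\le\mu$.

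\begin{lemma}\label{lem:coding}
There is a computable map $\Phi\mapsto\Phi^*$ from conditions to sentences such that:
\begin{enumerate}
\item[(a)] if $\Phi$ holds with a margin in some pair, then $\Phi^*$ is not valid;
\item[(b)] if $\Phi^*$ is not valid, then $\Phi$ holds in some pair.
\end{enumerate}
\end{lemma}

\begin{proof}
For each classical predicate $P$ take new predicates $P^+$ and $P^-$. Translate $P$ by $P^+\to P^-$, translate $\neg P$ by $P^-\to P^+$, and translate $A<B$ by $B\to A$. Interchange $\land$ with $\lor$ and $\forall$ with $\exists$.

For (a), give $(P^+,P^-)$ the values $(1,0)$ where $P$ is true and $(0,1)$ elsewhere. We may assume $\mu\ge 1\to0$. By induction, the translation of each subcondition which holds with margin $\mu$ has value $\le\mu$.

For (b), let $\I(\Phi^*)<t$ and declare $P$ true where $P^+$ exceeds $P^-$. By induction, each subcondition whose translation has value $<t$ holds.
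\end{proof}

\section{Comparative algebras}\label{sec:comparative}

\begin{proposition}\label{prop:cat}
A comparative algebra is $\aleph_0$-categorical.
\end{proposition}

\begin{proof}
Change the scale, and let $m$ be a common denominator of the numbers~$q$. Every increasing homeomorphism of $[0,1/2m]$ extends to a homeomorphism of $\R$ commuting with all maps $x\mapsto\pm x+l/m$, $l\in\mathbb Z$. These extensions induce automorphisms of $\A$, and they have finitely many orbits on $[0,1]^n$ for each~$n$. Apply the Ryll-Nardzewski theorem.
\end{proof}

\begin{theorem}\label{thm:positive}
If $\A$ is $\aleph_0$-categorical, then $\LA$ is r.e.\ and $\models$ is compact.
\end{theorem}

\begin{proof}
The theory of $\A$ with a name for $t$ is decidable and still $\aleph_0$-categorical. Its countable model is the elementary substructure on $k\cap[0,1]$.

Form a classical theory with a sort of individuals and a sort of values. The values satisfy the theory of $(\A,t)$. For each formula $A(\bar x)$ there is a function $v_A$ from individuals to values. The axioms say that these functions respect substitution into atomic formulas and commute with the connectives, and that $v_{\forall xA}$ and $v_{\exists xA}$ are the greatest lower and least upper bounds of~$v_A$.

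Every interpretation gives a model of this recursive theory. Conversely, in a countable model we may take the values to be $k\cap[0,1]$. As this set is dense, greatest lower and least upper bounds in it are real infima and suprema, so the model gives an interpretation. Hence $\Gamma\models A$ iff $v_A\ge t$ follows classically from the theory and $\{v_B\ge t:B\in\Gamma\}$.
\end{proof}

\section{Nonstandard truth values}\label{sec:nonstandard}

\subsection{The condition $\Psi$}

Consider the theory of a real closed field with a predicate $\Nat$ for a subset which, with the operations and order of the field, is a model of Peano arithmetic. One model is $(k,\N)$. By a theorem of Craig and Vaught \cite{CV58}, for every recursively axiomatized theory in a finite language with only infinite models there is a sentence with additional predicates whose models have as reducts exactly the models of the theory. Fix such a sentence for our theory.

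The classical part of the condition $\Psi$ consists of this sentence, the equality axioms, and axioms for some new symbols:
\begin{itemize}
\item constants $N\in\Nat$ with $N\ge1/t$, \ $c_1=t-1/N$, and $c_2=c_1+2^{-N}$;
\item for each connective $f$, a function $\hat f$ agreeing with $f$ on $[0,1]^n$;
\item functions $l,r$ with $0\le l(x,z)<x$ for $0<x\le1$ and $x<r(x,z)\le1$ for $0\le x<1$.
\end{itemize}
The rest of $\Psi$ involves a unary many-valued predicate $E$ and a nullary one~$Q$. It says that for all $x,y,x_1,\dots,x_n\in[0,1]$ and every connective $f$:
\begin{enumerate}
\item[(E1)] if $x\to y\ge c_2$, then $Q<(E(x)\to E(y))$;
\item[(E2)] if $x\to y\le c_1$, then $(E(x)\to E(y))<Q$;
\item[(E3)] $Q<\bigl(f(E(x_1),\dots,E(x_n))\leftrightarrow E(\hat f(x_1,\dots,x_n))\bigr)$;
\item[(E4)] if $x>0$, then $Q<(E(x)\to\exists z\,E(l(x,z)))$; and if $x<1$, then $Q<(\forall z\,E(r(x,z))\to E(x))$.
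\end{enumerate}
The hypotheses in these clauses are classical formulas about the field.

\begin{lemma}\label{lem:standard}
For every integer $n\ge1/t$, the condition $\Psi$ holds with a margin in a pair based on $(k,\N)$ in which $N=n$.
\end{lemma}

\begin{proof}
Let $E(x)=x$ on $[0,1]$, and let $Q$ have a value $c$ with $c_1<c<c_2$. Let $l(x,\cdot)$ and $r(x,\cdot)$ take all the values permitted. Each inequality required has the form $c<u$ with $u\ge c_2$, or $u<c$ with $u\le c_1$. So $\mu=\max(c_2\to c,\ c\to c_1)$ is a margin.
\end{proof}

A pair satisfying $\Psi$ is \emph{nonstandard} if its $N$ is not a standard natural number. \emph{From here to the end of Section~\ref{sec:orbits} we fix a nonstandard pair.} The goal is to show that $\A$ is comparative.

\subsection{The embedding}

Let $K\supseteq k$ be the real closed field obtained by factoring the universe by equality, and write $[u]$ for the class of~$u$. Let $c$ be the value of $Q$, and write $E(u)$ for the value of $E$ at~$u$. For each $x\in[0,1]_K$ choose a representative $u_x$ and put $e(x)=E(u_x)\in[0,1]$. We apply $e$ to tuples coordinatewise.

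Call $x<y$ in $[0,1]_K$ \emph{separated} if $y\to x\le c_1$. Since $1/N$ is infinitesimal, distinct algebraic numbers are separated. We have
\begin{equation}\label{eq:sep}
[u]<[v]\text{ separated}\quad\Longrightarrow\quad E(v)\to E(u)<c\ \text{ and }\ E(u)<E(v).
\end{equation}
The first part is (E2). If $E(v)\le E(u)$, then (E1) would give $E(v)\to E(u)\ge E(v)\to E(v)>c$.

Define two $\R$-semialgebraic subsets of $[0,1]$:
\[
V^-=\{a:a\to b>c\text{ for some }b<a\},\qquad V^+=\{a:b\to a>c\text{ for some }b>a\}.
\]
A real number outside both is \emph{sharp}. If $a$ is sharp and $a\leftrightarrow b>c$, then $a=b$.

\begin{lemma}\label{lem:sharp}
Let $S\subseteq[0,1]_K$ be densely ordered and pairwise separated. Then each of the finitely many components of $V^-$ and of $V^+$ contains at most one point of $e(S)$.
\end{lemma}

\begin{proof}
Suppose $J=[e(x),e(x')]\subseteq V^-$, where $x<x'$ are in $S$. The case of $V^+$ is symmetric. For $a\in J$ choose $b_a<a$ with $a\to b_a>c$. By monotonicity of $\to$ and \eqref{eq:sep}, the interval $(b_a,a)$ contains at most one point of $e(S)$. So every accumulation point of $e(S)$ in $J$ lies outside the union of these intervals. For distinct $a\in J$ outside the union, the intervals $(b_a,a)$ are disjoint, so there are only countably many such~$a$. But $e(S)\cap J$ contains a copy of $\mathbb Q$, and hence has uncountably many accumulation points.
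\end{proof}

For $0<x<1$ put
\[
\gamma(x)=\max\Bigl(\,\sup_{y<x}(x\to y),\ \sup_{y>x}(y\to x)\Bigr).
\]
This function is semialgebraic, and $\gamma\le t$.

\begin{lemma}\label{lem:gap}
$\gamma(x)<t$ for all but finitely many $x$.
\end{lemma}

\begin{proof}
Otherwise $\gamma=t$ on an interval. In it choose infinitely many disjoint intervals $[a_i,a_i']$ with algebraic endpoints. By Lemma~\ref{lem:sharp} for $S=k\cap[0,1]$, each component of $V^\pm$ meets at most two of the intervals $[e(a_i),e(a_i')]$. So one of these consists of sharp points. Let $J$ be an open interval with algebraic endpoints in $(a_i,a_i')$. By \eqref{eq:sep}, $e(x)$ is sharp for all $x\in J(K)$.

Let $k_1$ be the real closure of $k(N)$ in $K$. Each positive element of $k_1$ exceeds some $N^{-n}$, and hence exceeds $2^{-N}$. So if $x,y\in J(k_1)$ are not separated, then $x\leftrightarrow y\ge c_2$, and $e(x)=e(y)$ by (E1) and sharpness. With \eqref{eq:sep}, this shows that being non-separated is an equivalence relation on $J(k_1)$.

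This relation is definable in $k_1$ and has convex classes. Every class is infinite, since $\gamma=t>c_1$ on~$J(k_1)$. By o-minimality there are only finitely many classes. But distinct algebraic numbers lie in different classes.
\end{proof}

\begin{proposition}\label{prop:embedding}
There are a finite set $C\subseteq k\cap[0,1]$ containing $0$ and $1$, and an open set $D\subseteq[0,1]_K\setminus C$, such that:
\begin{enumerate}
\item[(a)] $D$ contains all algebraic points of $[0,1]\setminus C$, and all but finitely many $x\notin C$ with $\gamma(x)<c_1$;
\item[(b)] $e$ is strictly increasing on $C\cup D$ and continuous on $D$;
\item[(c)] for each connective $f$, all $\bar x$ in $C\cup D$ and all $y\in D$,
\[
y<f(\bar x)\quad\text{iff}\quad e(y)<f(e(\bar x)).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $C$ so that $\gamma$ is continuous and less than $t$ outside $C$. The set $G=\{x\notin C:\gamma(x)<c_1\}$ is open and contains the algebraic points outside~$C$. Each of its points is separated from all other points. By Lemma~\ref{lem:sharp}, $e(x)$ is sharp for all but finitely many $x\in G$. Remove these exceptions to obtain $D$, and add the algebraic ones to~$C$. Then (a) holds, and $e$ is strictly increasing on $C\cup D$ by \eqref{eq:sep}.

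Let $x\in D$. By (E4) and sharpness, $e(x)\le\sup_z E(l(u_x,z))$. For each $z$ there is $y\in D$ with $[l(u_x,z)]<y<x$, and then $E(l(u_x,z))<e(y)$ by \eqref{eq:sep}. So $e$ is continuous from the left at $x$, and similarly from the right.

For (c), let $v=\hat f(u_{x_1},\dots,u_{x_n})$ and $a=f(e(\bar x))$. Then $[v]=f(\bar x)$, and $a\leftrightarrow E(v)>c$ by (E3). If $y<[v]$, then $E(v)\to e(y)<c<E(v)\to a$, so $e(y)<a$. If $y>[v]$, then $e(y)\to E(v)<c<a\to E(v)$, so $e(y)>a$. If $y=[v]$, then sharpness of $e(y)$ gives first $E(v)=e(y)$, by (E1), and then $a=e(y)$.
\end{proof}

\subsection{Generic points and thin maps}

Call $x\in[0,1]_K$ \emph{generic} if $|x-a|^n>1/N$ for all $a\in k$ and all $n\ge1$. The generic points form an open set. It contains every point whose standard part is transcendental.

\begin{lemma}\label{lem:generic}
\begin{enumerate}
\item[(a)] If $x$ is generic and $\varphi$ is a semialgebraic function into $[0,1]$, then $\varphi(x)$ is algebraic or generic. In particular, curves preserve genericity.
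\item[(b)] All but finitely many generic points lie in $D$.
\item[(c)] Every computable real is the standard part of an element of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If the standard part of $x$ is transcendental, then near it $\varphi$ is constant, or is continuous and takes a transcendental value there. If the standard part is algebraic, use the power asymptotics of $\varphi$.

(b) For generic $x$, the positive element $t-\gamma(x)$ exceeds $1/N$ by (a). Apply Proposition~\ref{prop:embedding}(a).

(c) Let $(q_s)$ be a computable sequence of rationals with $|q_s-\xi|\le2^{-s}$. Consider the statement that some rational is within $2^{-s}$ of $q_s$ for every $s\le\nu$ such that $q_s$ is computed in at most $\nu$ steps. It holds in $\Nat$ for all standard~$\nu$. By overspill it holds for a nonstandard $\nu$.
\end{proof}

An injective map $g$ from a subset of $D$ into $D$ is \emph{thin} if all pairs $(e(x),e(g(x)))$ lie in one $\R$-semialgebraic set $Y\subseteq\R^2$ of dimension at most~$1$. Each horizontal or vertical line contains at most one such pair. We may therefore assume that $Y$ meets all these lines in finite sets. It follows that thin maps are closed under inverses and composition.

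\begin{lemma}\label{lem:archimedes}
A thin map $g$ cannot have infinitely many increasing orbits $x<g(x)<g^2(x)<\cdots$ lying in pairwise disjoint convex sets.
\end{lemma}

\begin{proof}
The images of such orbits under $e$ would converge to infinitely many distinct reals~$a$. Let $Y'$ be $Y$ with the diagonal removed. Then each $(a,a)$ would lie in $\cl Y'\setminus Y'$, which is finite.
\end{proof}

\section{Connectives and curves}\label{sec:curves}

From now on, the constants of every system include $C$.

\begin{definition}
A curve $h$ is \emph{shadowed} in $\cH$ if there is a finite set of words of $\cH$ such that, for all but finitely many generic $x\in\dom h$, the points $x$ and $h(x)$ are in $D$ and $e(h(x))=w(e(x))$ for some $w$ in this set.
\end{definition}

Inverses and compositions of shadowed curves are shadowed. We shall construct a system of shadowed curves which defines all the connectives.

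\subsection{Regions and sheets}

Fix an $n$-ary connective $f$ and put
\[
X=\{x\in[0,1]^{n+1}:x_{n+1}\notin C\text{ and }x_{n+1}<f(x_1,\dots,x_n)\}.
\]
A \emph{region} of $\cH$ is a class of points of the cube which satisfy the same atoms $x_j\bowtie h(x_i)$ and $x_i\bowtie r$, where $h$ is a curve and $r$ a constant of~$\cH$. There are finitely many regions. A point $b$ is \emph{bad} if membership in $X$ is not constant near $b$ on the region of $b$. The set $\Bad(\cH)$ of bad points is semialgebraic, and it can only shrink when $\cH$ is enlarged.

\begin{lemma}\label{lem:local}
For each $\cH$ there is a finite set $\cW$ of words with the following property. Near any real point outside $\cl\Bad(\cH)$, the inequality $x_{n+1}<f(x_1,\dots,x_n)$ is equivalent to a Boolean combination of atoms whose words are in~$\cW$. If $\Bad(\cH)=\emptyset$, then $f$ is definable in $\R_\cH$.
\end{lemma}

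\begin{proof}
Let $P$ be a box, open in the cube, which contains no bad point. Then $X\cap P$ is a union of connected components of intersections of $P$ with regions. By cell decomposition in $\R_\cH$, it is defined by one of finitely many formulas, with the corners of $P$ as parameters. A point of $P$ satisfies $x_{n+1}<f(x_1,\dots,x_n)$ iff some increase of its last coordinate puts it in $X\cap P$. Now apply Lemma~\ref{lem:qe}. For the last claim, take $P$ to be the whole cube.
\end{proof}

Suppose that $\Bad(\cH)$ has dimension $d\ge1$. Apart from a set of smaller dimension, it is a finite union of semialgebraic sets $Z$, called \emph{sheets}, such that:
\begin{itemize}
\item $Z$ is the graph of an analytic map on a connected open set in $d$ of the coordinates, the \emph{free} ones;
\item $Z$ lies in one region, and membership in $X$ is constant on $Z$;
\item each coordinate is constant on $Z$ or has nowhere vanishing differential on~$Z$.
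\end{itemize}
On a sheet, the nonconstant coordinates avoid the constants of $\cH$, and the last coordinate avoids $C$.

A \emph{patch} is a nonempty open subset of $Z(K)$ whose points have all coordinates in $C\cup D$. Every such point of $Z(K)$, for instance every algebraic point, lies in a patch. The map $e$ is continuous on a patch. So if the image of a patch is not contained in a given closed set, then the image of a smaller patch avoids that set.

Call $Z$ \emph{flat} if each coordinate has at most one partial derivative, with respect to the free coordinates, which is not identically zero. By transfer and analyticity it suffices to check this on a patch.

\subsection{Flatness}

\begin{lemma}\label{lem:dimension}
Let $O$ be a patch and let $Y\supseteq e(O)$ be $\R$-semialgebraic. Then $\dim Y\ge d$. If $\dim Y=d$, then $Z$ is flat.
\end{lemma}

\begin{proof}
The projection of $e(O)$ to the free coordinates contains a product of $d$ infinite sets. No nonzero polynomial vanishes on it, so it is not contained in an $\R$-semialgebraic set of dimension less than $d$. This proves the first claim.

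Let $\dim Y=d$, and suppose that a coordinate $\varphi(u_1,\dots,u_d)$ depends on both $u_1$ and $u_2$. Project $Y$ to the free coordinates and this one. Over the free coordinates, the projected set has finite fibres outside a closed set of dimension less than $d$. Shrink $O$ to a box whose image avoids this closed set, and on which $\partial\varphi/\partial u_1$ and $\partial\varphi/\partial u_2$ do not vanish. Fix $u_3,\dots,u_d$. For each value $b$ of $u_2$, the map $u_1\mapsto\varphi(u_1,b)$ is then thin.

Let $\ell$ be the length of the box in the direction $u_1$, and fix an interior value~$b$. If $b'$ is close enough to $b$ and on the appropriate side, then the equation
\[
\varphi(g(u),b)=\varphi(u,b')
\]
defines a map $g$ on the middle half of the $u_1$-interval, with $0<g(u)-u<\ell/N$. This follows by transfer from continuity and strict monotonicity. The map $g$ is thin. Its orbits are increasing, and each covers only an infinitesimal fraction of the interval. This contradicts Lemma~\ref{lem:archimedes}.
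\end{proof}

Let $\cH'\supseteq\cH$ be a system, and let $\cW'$ be the set of words given for it by Lemma~\ref{lem:local}. Two nonconstant coordinates $i,j$ are \emph{linked} on a patch $O$ if $x_j=h(x_i)$ holds on $Z$ for a curve $h$ of $\cH$, or if $e(x_j)=w(e(x_i))$ holds on $O$ for some $w\in\cW'$. Links generate an equivalence relation on the nonconstant coordinates.

\begin{lemma}\label{lem:links}
Suppose that $O$ is a patch with $e(O)\not\subseteq\cl\Bad(\cH')$. Then on some smaller patch each class of linked coordinates contains exactly one free coordinate. Moreover, $Z$ is flat.
\end{lemma}

\begin{proof}
Shrink $O$ so that $e(O)$ lies in a real box on which $x_{n+1}<f(x_1,\dots,x_n)$ is a Boolean combination of finitely many atoms with words in $\cW'$. Shrink it further so that:
\begin{enumerate}
\item[(i)] on $e(O)$, the nonconstant coordinates avoid the numbers $r$ in these atoms and the endpoints of the domains and ranges of the words in $\cW'$;
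\item[(ii)] for all $i,j$ and $w\in\cW'$, the closure of $\{x:x_j=w(x_i)\}$ either contains $e(O)$ or is disjoint from it.
\end{enumerate}
Let $s$ be the number of classes, and fix $b\in O$. Linked coordinates determine each other on $O$, because $e$ is injective, and they have nonzero differentials. Near $b$ they are therefore related by a homeomorphism definable in $K$. So there are definable local homeomorphisms $g_j$ with $g_j(0)=b_j$ such that
\[
g_i^{-1}(x_i)=g_j^{-1}(x_j)\quad\text{on $Z(K)$ near $b$, for $i,j$ in the same class.}
\]
For small $\tau\in K^s$ define a local homeomorphism $\sigma_\tau$ of the ambient space near~$b$. It fixes the coordinates which are constant on $Z$. For $j$ in the class $\alpha$, it replaces $x_j$ by $g_j(g_j^{-1}(x_j)+\tau_\alpha)$.

Consider the points $x$ near $b$ with $x_i=b_i$ whenever $b_i\in C$. On these points $e$ is continuous. By Proposition~\ref{prop:embedding}(c), their membership in $X(K)$ is determined by the truth values of our finitely many atoms at $e(x)$. We claim that $\sigma_\tau$ preserves these truth values.

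This is clear for an atom involving only constant coordinates. By (i) it also holds for the other atoms $x_i\bowtie r$. Consider an atom $x_j\bowtie w(x_i)$ in which $i$ or $j$ is nonconstant. There are two cases, by (ii).

If $e(b)$ is outside the closure of $\{x:x_j=w(x_i)\}$, then near $b$ the truth value depends only on whether $e(x_i)\in\dom w$. This is unaffected by $\sigma_\tau$, since $i$ is constant or (i) applies.

Otherwise $i$ and $j$ are both nonconstant and linked, and $w(e(x_i))=e(g_jg_i^{-1}(x_i))$ for $x_i$ near $b_i$. The atom then says $x_j\bowtie g_jg_i^{-1}(x_i)$. This comparison is preserved, because the components of $\sigma_\tau$ are increasing and commute with $g_jg_i^{-1}$. The claim is proved.

The same case distinction, without $e$, shows that $\sigma_\tau$ preserves the atoms defining the regions of $\cH$. Thus near $b$ it preserves the region of $b$, and membership in $X(K)$ on that region. Since $b$ is bad, so is $\sigma_\tau(b)$. The points $\sigma_\tau(b)$ form a definable set of dimension $s$, whence $s\le d$.

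On the other hand, distinct free coordinates lie in distinct classes. So each class contains exactly one of them. Near $b$, every nonconstant coordinate is a function of the free coordinate in its class, and so $Z$ is flat.
\end{proof}

\subsection{Definability from shadowed curves}

\begin{proposition}\label{prop:structure}
There is a system $\cH$, all of whose curves are shadowed in $\cH$, such that every connective is definable in $\R_\cH$.
\end{proposition}

\begin{proof}
Start with no curves and treat the connectives in turn. By Lemma~\ref{lem:local}, it suffices to enlarge a given system of shadowed curves so as to lower the dimension $d$ of $\Bad(\cH)$. If $d=0$, add the coordinates of the bad points as constants; then no bad point remains. Assume $d\ge1$.

Every sheet is flat. Indeed, take a patch $O$. If $e(O)\subseteq\cl\Bad(\cH)$, apply Lemma~\ref{lem:dimension}. Otherwise apply Lemma~\ref{lem:links} with $\cH'=\cH$.

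Subdivide the sheets, discarding a set of dimension less than $d$, so that the following holds on each sheet $Z$. Every nonconstant dependent coordinate satisfies $x_j=h(x_i)$, where $i$ is free and $h$ is a curve whose domain is the projection of $Z$ to the coordinate $i$. Form $\cH'$ by adding these curves and their inverses, the values of the constant coordinates, and the necessary endpoints.

Each sheet is open in the set defined by its equations, and this set contains the $\cH'$-regions of its points. As membership in $X$ is constant on the sheet, none of its points is bad for $\cH'$. Hence $\dim\Bad(\cH')<d$.

It remains to shadow a new curve $h$, coming from an equation $x_j=h(x_i)$ on~$Z$. Let $\cW''$ be the finite set of products of at most $n$ factors, each of which is in $\cW'$, or is one of the words shadowing the curves of $\cH$, or is an inverse of such a word.

Let $x\in\dom h$ be generic. Choose $b\in Z(K)$ with $b_i=x$, taking the other free coordinates non-algebraic in the real closure of $k(x)$. All nonconstant coordinates of $b$ are generic by Lemma~\ref{lem:generic}(a). Unless $x$ is one of finitely many exceptions, we can choose $b$ so that they also lie in $D$.

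Every small neighbourhood $O$ of $b$ in $Z(K)$ is then a patch with generic nonconstant coordinates. By Lemma~\ref{lem:dimension}, $e(O)\not\subseteq\cl\Bad(\cH')$. By Lemma~\ref{lem:links}, $i$ and $j$ are joined by a chain of links on a smaller patch. Pick a point $b'$ there whose nonconstant coordinates avoid the finitely many exceptions in the shadowing of $\cH$. Following the chain gives $e(b'_j)=w(e(b'_i))$ for some $w\in\cW''$.

Since $O$ was arbitrarily small and $e$ is continuous, $(e(x),e(h(x)))$ lies in the closure of the graph of a word in $\cW''$. Taking closures adds only finitely many points, so $h$ is shadowed.
\end{proof}

\section{Orbits}\label{sec:orbits}

Fix $\cH$ as in Proposition~\ref{prop:structure}. Let $\Sigma$ be the space of \emph{cuts} of $k\cap[0,1]$. Its points are the transcendental reals in $[0,1]$ and the \emph{algebraic cuts}: $a^+$ immediately to the right of an algebraic $a<1$, and $a^-$ immediately to the left of an algebraic $a>0$. It is compact in the order topology, and intervals with algebraic endpoints give a basis of clopen sets. Words act as homeomorphisms between clopen subsets of $\Sigma$. We shall prove that all orbits of this action are finite.

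\subsection{Fixed points}

Put $N_1=\lfloor\log_2N\rfloor$, $N_{i+1}=\lfloor\log_2N_i\rfloor$, and $s_i=1/N_i$. For an algebraic cut $q=a^\pm$ let
\[
T_i(q)=\{a\pm s: s_i^{\,n}<s<s_i^{1/n}\text{ for some }n\ge1\}\subseteq K.
\]
These sets are convex and pairwise disjoint, and they consist of generic points. By the power asymptotics, a word $w$ defined at $q$ maps $T_i(q)$ into $T_i(w(q))$.

\begin{lemma}\label{lem:holonomy}
A word which fixes a cut is the identity near that cut.
\end{lemma}

\begin{proof}
For a transcendental cut this holds because the set of fixed points is semialgebraic. Suppose that $w$ fixes an algebraic cut $q$ and is not the identity near it. Inverting $w$ if necessary, we have $w(x)>x$ near $q$. Then $w$ has an increasing orbit in each $T_i(q)$. Being shadowed, $w$ is thin on the union of all but finitely many of these sets. This contradicts Lemma~\ref{lem:archimedes}.
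\end{proof}

\begin{lemma}\label{lem:pieces}
For each curve $h$ of $\cH$, the generic points of $\dom h$, with finitely many exceptions, are partitioned into finitely many relatively convex \emph{pieces}. On each piece, $e(h(x))=w(e(x))$ holds for a single word $w$.
\end{lemma}

\begin{proof}
Say $h$ is increasing; the other case is symmetric. A decreasing word can satisfy $e(h(x))=w(e(x))$ for at most one $x$. So we may assume that the shadowing words are increasing. Cut $[0,1]$ at the endpoints of their domains, and consider one of the resulting open intervals $J$.

Two of the words defined on $J$ either coincide on $J$, or differ by at least some $\rho>0$ throughout $J$. Otherwise their continuous extensions would agree at an algebraic point of $\cl J$ and differ on one side of it. Then $w'^{-1}w$ would violate Lemma~\ref{lem:holonomy}.

Assign to each non-exceptional $x$ with $e(x)\in J$ a word that works for it. By uniform continuity there is $\rho'>0$ with the following property. If $x<x'$ are assigned words that differ on $J$, then
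\[
e(x')-e(x)\ge\rho'\quad\text{or}\quad e(h(x'))-e(h(x))\ge\rho/2 .
\]
Both $e$ and $e\circ h$ are monotone with values in $[0,1]$. So the number of changes of word along an increasing sequence is bounded, and the claim follows.
\end{proof}

\subsection{Minimal sets}

\begin{lemma}\label{lem:sacksteder}
If some orbit in $\Sigma$ is infinite, then there is a minimal nonempty closed invariant set $M\subseteq\Sigma$ which has no isolated points and contains an algebraic cut.
\end{lemma}

\begin{proof}
Suppose that $p$ has a finite orbit $\{w_1(p),\dots,w_n(p)\}$. By Lemma~\ref{lem:holonomy}, the set $\{w_1(p'),\dots,w_n(p')\}$ is invariant for all $p'$ near $p$. So the cuts with infinite orbits form a closed invariant set. Take a minimal nonempty closed invariant subset $M$. All orbits in $M$ are dense in $M$. By compactness, finitely many preimages of any nonempty open subset of $M$ cover $M$. Since $M$ is infinite, it has no isolated points.

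Suppose that $M$ contains no algebraic cut. Then it is a compact set of transcendental reals. Choose $\rho,\Lambda>0$ so that, for every curve $h$ and every $x\in M\cap\dom h$, the function $\log|h'|$ is defined and $\Lambda$-Lipschitz on $[x-\rho,x+\rho]$.

Let $z=\max M$. Every point of its orbit is an endpoint of exactly one \emph{gap}, that is, component of $[0,1]\setminus M$. The curves make the orbit a connected graph. Choose a spanning tree rooted at $z$, and let $w_q$ be the word along the path from $z$ to~$q$.

Only finitely many gaps are longer than $\rho$. Choose $J=[z,z+\eta]$ so short that $w_q(J)$ is defined and has length at most $\rho$ whenever $q=z$ or $q$ is an endpoint of such a gap. By induction along the tree, every $w_q(J)$ is then defined, has length at most $\rho$, and lies in the closure of the gap at $q$. Hence $\sum_q|w_q(J)|\le2$. By the chain rule, $|w_q'|$ varies on $J$ by a factor of at most $\exp(2\Lambda)$. Therefore
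\[
S=\sum_q|w_q'(z)|<\infty .
\]

Choose $\delta>0$ with $2\delta S\le\min(\rho,(\log2)/\Lambda)$. We claim that each $w_q$ is defined on $[z-\delta,z+\delta]$ and satisfies $|w_q'|\le2|w_q'(z)|$ there. Assume this for the points $q'$ preceding $q$ in the tree. Then $w_{q'}$ maps the interval to within $2\delta|w_{q'}'(z)|\le\rho$ of $q'$. So $w_q$ is defined on it, and $\log|w_q'|$ differs from its value at $z$ by at most $2\Lambda\delta S\le\log2$. This proves the claim.

Infinitely many $q$ lie within $\delta/2$ of $z$, and one of them has $|w_q'(z)|<1/4$. This $w_q$ is a contraction of $[z-\delta,z+\delta]$ into itself. Its fixed point $a$ is algebraic, and $w_q^2$ fixes $a^+$ without being the identity near it. This contradicts Lemma~\ref{lem:holonomy}.
\end{proof}

\subsection{Diagonalization}

The last step uses the fact that the points of $K$ with a given standard part are spread out by $e$ over a real interval, which contains a rational number. The position of this rational relative to an orbit can almost be computed, and we diagonalize against the computation.

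\begin{proposition}\label{prop:finite}
Every orbit in $\Sigma$ is finite.
\end{proposition}

\begin{proof}
Otherwise take $M$ as in Lemma~\ref{lem:sacksteder}, an algebraic cut $p\in M$, and its orbit $\Omega$. This is an infinite connected graph of bounded degree, whose vertices are algebraic cuts. By Tarski's theorem, the graph and its order are computable. Let $\Omega_n$ be the ball of radius $n$ around $p$, and let $L_n=|\Omega_n|$, so that $L_n\to\infty$.

\emph{Recurrence.} Let $V$ be an open interval containing a point of $\Omega$. By minimality and compactness, every point of $\Omega$ is within some fixed graph distance $R$ of $V$. If $\kappa$ exceeds all degrees, then $|V\cap\Omega_{n+R}|\ge\kappa^{-R}L_n$ and $L_{n+R}\le\kappa^RL_n$. So there is $\theta>0$ such that
\begin{equation}\label{eq:density}
|V\cap\Omega_n|\ge\theta L_n\quad\text{for all large }n.
\end{equation}

\emph{Short lists.} Lemma~\ref{lem:pieces} provides finitely many pieces, say $\nu$ in all, and a word for each. Each boundary between pieces splits at most one of the disjoint convex sets $T_i(q)$. So we can fix $i$ such that every $T_i(q)$ lies in $D$, and lies in a single piece of each curve defined at $q$. Let $J_q$ be the convex hull of $e(T_i(q))$. The word of the piece of $h$ containing $T_i(q)$ maps $J_q$ into $J_{h(q)}$.

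The boundaries between pieces need not be computable, so we guess them. A \emph{guess of level $n$} assigns to each curve $h$ and each $q\in\Omega_n\cap\dom h$ a piece of $h$, monotonically in $q$. There are at most $(L_n+1)^\nu$ guesses.

Put $m=\nu+1$, and let $\bar r=(r_0,\dots,r_m)$ be a tuple of rationals. Given a guess, put $y_p=r_0$. Follow a computable spanning tree of $\Omega_n$, and along an edge from $q$ to $h(q)$ put $y_{h(q)}=w(y_q)$, where $w$ is the word of the guessed piece. If all $y_q$ are defined, record the vector
\[
\bigl(|\{q\in\Omega_n:y_q<r_j\}|\bigr)_{1\le j\le m}.
\]
Let $\mathcal L(\bar r,n)$ be the list of vectors recorded for all guesses. It has at most $(L_n+1)^{m-1}$ entries. It is computable from $\bar r$ and $n$, since the words and the order of the pieces are finite data.

For transcendental $\xi_1,\dots,\xi_m\in[0,1]$ put
\[
v_n(\bar\xi)=\bigl(|\{q\in\Omega_n:q<\xi_j\}|\bigr)_{1\le j\le m}.
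\]
We claim that if the $\xi_j$ are also computable, then
\begin{equation}\label{eq:list}
\text{there is $\bar r$ such that $v_n(\bar\xi)\in\mathcal L(\bar r,n)$ for all $n$.}
\end{equation}
By Lemma~\ref{lem:generic}, there are $x_j<x_j'$ in $D$ with standard part $\xi_j$. Choose a rational $r_j$ between $e(x_j)$ and $e(x_j')$, and a rational $r_0\in J_p$. For the correct guess we have $y_q\in J_q$ for all $q$. Since $e$ is increasing, $y_q<r_j$ iff $q<\xi_j$. This proves \eqref{eq:list}.

\emph{Escaping the lists.} Enumerate effectively the rational tuples $\bar r^0,\bar r^1,\dots$ and the algebraic numbers $a_0,a_1,\dots$. We construct computable transcendental reals violating \eqref{eq:list}.

At stage $s$ we have rational open intervals $V_1,\dots,V_m$, each containing a point of $\Omega$. Initially they are all $(0,1)$. Search for a number $n$ and rational open intervals $V_j'$ such that:
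\begin{enumerate}
\item $V_j'$ contains a point of $\Omega$, has length at most $2^{-s}$, and has closure inside $V_j\setminus\{a_s\}$;
\item $V_j'$ contains no point of $\Omega_n$, so that $v_n$ is constant on $V_1'\times\dots\times V_m'$;
\item this constant value is not in $\mathcal L(\bar r^s,n)$.
\end{enumerate}
These requirements are r.e., and they can be met. Each cut $q=a^\pm$ in $V_j\cap\Omega_n$ is a limit of other points of $\Omega$, necessarily from its own side of $a$. So there are intervals satisfying (1) and (2) arbitrarily close to $a$ on that side. At most two such cuts $q$ give the same value for the $j$-th coordinate of $v_n$. By \eqref{eq:density}, for some $\theta>0$ and all large $n$ we can obtain at least $(\theta L_n/2)^m$ different vectors. For large $n$ this exceeds $(L_n+1)^{m-1}$.

Continue with the intervals $V_j'$. The nested intervals converge to computable transcendental reals $\xi_1,\dots,\xi_m$ for which \eqref{eq:list} fails.
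\end{proof}

\begin{theorem}\label{thm:core}
If $\Psi$ holds in a nonstandard pair, then $\A$ is comparative.
\end{theorem}

\begin{proof}
A word defined at an algebraic number $a$ is defined at $a^+$. So Proposition~\ref{prop:finite} shows that algebraic numbers have finite orbits. By Proposition~\ref{prop:structure} and Lemma~\ref{lem:qe}, the graphs of the connectives are Boolean combinations of atoms. Choose a finite invariant set $C_1\subseteq k\cap[0,1]$ containing the constants of $\cH$ and the numbers occurring in these atoms.

Call the components of $[0,1]\setminus C_1$ \emph{blocks}. A word maps each block in its domain onto a block. An increasing word mapping a block onto itself is the identity there, by Lemma~\ref{lem:holonomy} and analyticity. Hence at most one decreasing self-map of a block is induced by words. Add the orbits of the fixed points of these maps to $C_1$. Now words induce at most one map between any two blocks.

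Let there be $m$ blocks. We choose a change of scale taking the $j$-th block onto $((j-1)/m,j/m)$. Choose it arbitrarily on one block from each orbit of blocks. On the other blocks, define it so that the unique maps from the chosen block become isometries. Then on each block every word has the form $x\mapsto\pm x+l/m$, and the points of $C_1$ are the numbers $j/m$. So all our atoms become Boolean combinations of inequalities $\pm u\pm v\le q$.
\end{proof}

\section{The classification}\label{sec:classification}

\subsection{Axiomatizability and complexity}

Let $\triangle x=1$ if $x\ge t$, and $\triangle x=0$ otherwise.

\begin{theorem}\label{thm:main}
For every truth value algebra $\A$ the following are equivalent:
\begin{enumerate}
\item $\LA$ is r.e.;
\item $\models$ is compact;
\item $\A$ is $\aleph_0$-categorical;
\item $\A$ is comparative.
\end{enumerate}
If they hold, $\LA$ is $\Sigma^0_1$-complete. If they fail, $\LA$ is $\Pi^0_2$-hard, and it is $\Pi^1_1$-complete if $\triangle$ is a term function of $\A$.
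\end{theorem}

\begin{proof}
Proposition~\ref{prop:cat} and Theorem~\ref{thm:positive} show that (4) implies (3), and that (3) implies (1) and (2). Lemma~\ref{lem:coding}, applied to conditions without inequalities, shows that $\LA$ is always $\Sigma^0_1$-hard.

Suppose that (4) fails. By Theorem~\ref{thm:core}, $N$ is standard in every pair satisfying~$\Psi$.

Let $\{n:\exists a\forall b\,R(n,a,b)\}$ be $\Sigma^0_2$-complete, with $R$ a bounded formula. Let $\Psi_n$ be the conjunction of $\Psi$ with $\exists a<N\,\forall b\,R(n,a,b)$, relativized to $\Nat$. If $n$ is in the set, then $\Psi_n$ holds with a margin by Lemma~\ref{lem:standard}. Conversely, if $\Psi_n$ holds in some pair, then its witness $a$ is standard, and so $\forall b\,R(n,a,b)$ is true in $\N$. By Lemma~\ref{lem:coding}, $n$ is in the set iff $\Psi_n^*$ is not valid. Thus $\LA$ is $\Pi^0_2$-hard, and (1) fails.

Next let $\Gamma$ consist of the translations $(N=n)^*$ for all numerals $n$. In the structure defined in the proof of Lemma~\ref{lem:coding}(b), $N=n$ is false iff $(N=n)^*$ is designated. Hence $\Gamma\models\Psi^*$. By Lemma~\ref{lem:standard}, no finite subset of $\Gamma$ entails $\Psi^*$. So (2) fails.

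Finally, suppose that $\triangle$ is available. Translate $A<B$ by $\triangle(B\to A)$. Then Lemma~\ref{lem:coding} holds without any reference to margins. Make $N$ a variable, let $Q$, $c_1$ and $c_2$ depend on it, and assert (E1)--(E4) for every $N\in\Nat$ with $N\ge1/t$. This condition holds in a pair based on $(k,\N)$, and in all its pairs $\Nat$ is standard. Conjoining arithmetical statements about a new predicate reduces every $\Sigma^1_1$ set to non-validity.

For the upper bound, a non-valid sentence has a countable countermodel, by closing under sequences approximating the infima and suprema. Such a model, with the values of all instances of subformulas, is coded by a real. Correctness of the code is arithmetical, because the connectives are semialgebraic.
\end{proof}

The bound $\Pi^0_2$ is best possible, since {\L}ukasiewicz logic attains it \cite{Rag81}.

\subsection{Particular logics}

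Let $\mathfrak S_m$ be the standard Gödel algebra on $[0,1]$, with the constant $0$ and $t=1$, expanded by $1-x$ and $\min(1,x+1/m)$. It is comparative, so its logic is axiomatizable. These logics contain all other axiomatizable ones as fragments.

\begin{corollary}\label{cor:max}
$\LA$ is axiomatizable iff, after a change of scale, the connectives of $\A$ and the constant $t$ are term functions of some $\mathfrak S_m$.
\end{corollary}

\begin{proof}
If: term functions of an $\aleph_0$-categorical algebra form an $\aleph_0$-categorical algebra.

Only if: $\A$ remains $\aleph_0$-categorical when $t$ is added as a constant, so the expanded algebra is comparative. After the change of scale, every value of a connective satisfies one of finitely many equations $y=\pm x_i+q$ or $y=q/2$. The cases in which each equation applies are again described by inequalities $\pm u\pm v\le q$.

For suitable $m$, these finitely many functions, truncated to $[0,1]$, are terms of $\mathfrak S_m$. So is $\triangle x=(1-x)\to0$. Hence so are the characteristic functions of the cases, which are Boolean combinations of tests $\triangle(a\to b)$. The cases can be combined using $\land$ and $\lor$.
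\end{proof}

\begin{corollary}\label{cor:hard}
$\LA$ is $\Pi^0_2$-hard in each of the following cases:
\begin{enumerate}
\item some connective is strictly monotone in each of two arguments on a nonempty open set;
\item some unary term function has an infinite orbit;
\item the implication is continuous.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $\A$ is comparative, and change the scale. Finitely many hyperplanes divide the domain of each connective into open parts on which it depends on at most one argument. This excludes (1). Finitely generated subalgebras of an $\aleph_0$-categorical algebra are finite, which excludes (2).

A continuous implication equals $t$ on the diagonal. Consider a part below the diagonal which borders on a segment of it. On this part the implication is a constant or has the form $\pm x+q$ or $\pm y+q$. By continuity it is the constant $t$, which is impossible below the diagonal.
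\end{proof}

\begin{example}
Case (1) contains the non-axiomatizability of {\L}ukasiewicz and product logic. It applies equally to every semialgebraic left-continuous $t$-norm or residuated uninorm which is strictly increasing in both arguments on some open set. Nilpotent minimum logic, on the other hand, is comparative.

By case (2), Gödel logic loses axiomatizability when any semialgebraic increasing bijection other than the identity is added, such as the hedge $x^2$ or $\sqrt x$. The same happens when two different semialgebraic involutive negations are added, since their composition is such a bijection.

Gödel logic with the cyclic shift $x\mapsto x+\alpha\pmod 1$, where $\alpha$ is algebraic, is axiomatizable iff $\alpha$ is rational.
\end{example}

\section{Conclusion}

We have determined the axiomatizable first-order logics on $[0,1]$ with semialgebraic connectives, among them minimum, maximum and an implication. Up to a change of scale, they are fragments of a single family of extensions of Gödel logic. Axiomatizability and compactness coincide, and both are equivalent to a symmetry property of the truth functions. No logic in the class has complexity strictly between $\Sigma^0_1$-completeness and $\Pi^0_2$-hardness.

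Several questions remain. We have not treated proper closed subsets of $[0,1]$ as sets of truth values. A common generalization of Theorem~\ref{thm:main} and the classification in \cite{BPZ07} would have to combine the topology of the set with the orbits of the connectives. Our proof also uses the decidability of the real field, notably in Proposition~\ref{prop:finite}, so it does not cover arbitrary real coefficients or arbitrary o-minimal truth functions. Finally, we do not know the exact complexity of the non-axiomatizable logics without $\triangle$, or whether one can decide from the defining inequalities that an algebra is comparative.

\end{document}
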